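\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hole}{Hole}
\DeclareMathOperator{\Handle}{Handle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title[PSC metrics with mean-convex boundary]{Positive scalar curvature and mean-convex boundary: a reduction to closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

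\begin{abstract}
We give a short proof of two theorems of Carlotto and Li: the classification of the compact orientable 3-manifolds that carry a metric of positive scalar curvature with mean-convex boundary, and the path-connectedness of the moduli space of such metrics. We cut along free boundary minimal disks, close the cuts and the boundary spheres conformally with Euclidean half-balls and balls, and show that these steps can be undone up to isotopy. Both theorems then follow from their counterparts for closed manifolds, without doubling or equivariant Ricci flow. The argument also covers weakly mean-convex and minimal boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact, connected, orientable 3-manifold with non-empty boundary. For a Riemannian metric $g$ on $X$, write $R_g$ for the scalar curvature and $H_g$ for the mean curvature of $\p X$. Set
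\[
\M=\{g \ :\ R_g>0,\ H_g>0\},
\]
and let $\D$ be the diffeomorphism group of $X$. Carlotto and Li \cite{CL1} determined when $\M$ is non-empty and showed that $\M/\D$ is then path-connected. The purpose of this article is to give a short proof of these two results. We denote by $P_\gamma$ the handlebody of genus $\gamma\ge0$.

\begin{thm}\label{thm:A}
The space $\M$ is non-empty if and only if $X$ is diffeomorphic to an interior connected sum
\[
P_{\gamma_1}\#\cdots\#P_{\gamma_a}\#S^3/\Gamma_1\#\cdots\#S^3/\Gamma_b\#\big(\#_{j=1}^{c}\,S^2\times S^1\big),
\]
where $a\ge1$, $b,c\ge0$, and each $\Gamma_j\subset SO(4)$ is a finite group acting freely on $S^3$.
\end{thm}

\begin{thm}\label{thm:B}
If $\M$ is non-empty, then $\M/\D$ is path-connected. If $X$ is the disk $D^3$, then $\M$ itself is path-connected.
\end{thm}

The variants with weak inequalities or with minimal boundary are proved in Section \ref{sec:other}.

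\subsection{The closed case}
We deduce both theorems from the following statement, which is also an input of \cite{CL1}.

\begin{thm}\label{thm:closed}
Let $N$ be a closed, connected, orientable 3-manifold, and let $\mathcal R(N)$ be its space of metrics of positive scalar curvature.
\begin{enumerate}
\item[i)] {\rm(Gromov--Lawson \cite{GL}, Schoen--Yau \cite{SY1,SY2}, Perelman \cite{Per}.)} $\mathcal R(N)$ is non-empty if and only if $N$ is a connected sum of spherical space forms and copies of $S^2\times S^1$.
\item[ii)] {\rm(Marques \cite{Mar}.)} In that case $\mathcal R(N)/\mathrm{Diff}(N)$ is path-connected.
\end{enumerate}
\end{thm}

The path components of $\mathcal R(N)$ are open, so part ii) says that $\mathrm{Diff}(N)$ permutes them transitively. Ricci flow enters this article only through the statement of Theorem \ref{thm:closed}.

\subsection{Earlier work on manifolds with boundary}
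The proof of Theorem \ref{thm:B} in \cite{CL1} deforms the metric until it doubles smoothly. It then reworks the proof of Marques equivariantly on the double: Ricci flow with surgery, canonical neighborhoods, several kinds of necks, and a family of symmetric model metrics. In \cite{CL2} the same authors prove the stronger result that $\M$ is contractible, using \cite{BH} and an equivariant version of the work of Bamler and Kleiner \cite{BK}. We do not address contractibility.

The work closest to ours is that of Frenck and Kazaras \cite{FK}. Building on Akutagawa and Botvinnik \cite{AB}, they recover the result of \cite{CL2} from the closed case when every boundary component is a sphere. Their method needs a Yamabe positive boundary, so it does not apply in positive genus. We take from these two papers the idea of working with positive conformal classes and making the boundary round and cylindrical; Lemma \ref{lem:straight} is a simple variant of the approximation theorems in \cite{AB}. What we add is the same step along a minimal disk in the interior, which removes the restriction on the genus.

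The other ingredients also have precedents. Conformal connected sums were used by Kobayashi \cite{Kob} and, at boundary points, by Schwartz \cite{Sch}. Undoing a cut by a connected sum that is defined in families is the strategy of \cite{Mar}. The stability computation in Lemma \ref{lem:disk} is that of \cite{SY1}, in the free boundary form of \cite{Amb,CFP}; see also \cite{BC}. Compression of the boundary is used topologically in the proof of Theorem \ref{thm:A} in \cite{CL1}. No result of \cite{CL1,CL2,AB,FK} is assumed below.

\subsection{Outline of the proofs}
We replace the inequalities $R>0$, $H>0$ by the positivity of one quadratic form. This condition is conformally invariant, survives gluing, and tolerates bounded changes of curvature on small sets (Section \ref{sec:pos}). Two operations preserve it and are well defined on isotopy classes: drilling a small hole, and attaching a small handle to a boundary component (Section \ref{sec:ops}).

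The key point is that every metric arises from these operations (Section \ref{sec:cut}). A boundary component of positive genus is compressed by a free boundary minimal disk, and the manifold cut along this disk is still positive. By uniformization the disk is conformally a round hemisphere, so each side of the cut can be closed with a Euclidean half-ball. Attaching a handle at the centers of the two half-balls restores the original metric up to isotopy. In the same way a boundary sphere can be closed with a ball, and drilling a hole restores the metric. Finitely many steps lead to a closed manifold, where Theorem \ref{thm:closed} applies (Section \ref{sec:proofs}).

Besides Theorem \ref{thm:closed}, linear elliptic theory and uniformization, we quote three classical results, each stated where it is used: the existence of area minimizers in relative homology, the uniqueness of prime decompositions and, for $D^3$ only, Cerf's theorem.

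\subsection{Notation and conventions}
Metrics are smooth, and spaces of metrics carry the $C^\infty$ topology. Mean curvature is taken with respect to the outward unit normal $\nu$, so the Euclidean unit ball has $H=2$. The Euclidean metric is $\delta$. We fix a smooth even function $\zeta:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The letter $\N$ denotes any of the six spaces of metrics defined by one of the conditions $R>0$, $R\ge0$ together with one of $H>0$, $H\ge0$, $H=0$. Thus $\M$ is one of them.

\section{Positive conformal classes}\label{sec:pos}

In this section $(Y,g)$ is a compact Riemannian 3-manifold. It may be closed or disconnected, and it may have corners, such as those created by cutting along a surface transverse to the boundary. Boundary integrals are taken over all faces, with no contribution from the edges. Put
\[
L_g=-8\Delta_g+R_g,\qquad B_g=4\p_\nu+H_g,\qquad
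Q_g(u)=\int_Y\big(8|\nabla u|^2+R_gu^2\big)+2\int_{\p Y}H_gu^2 .
\]
For a smooth function $w>0$, the conformal change formulae and an integration by parts give
\begin{equation}\label{eq:conf}
R_{w^4g}=w^{-5}L_gw,\qquad H_{w^4g}=w^{-3}B_gw,\qquad Q_{w^4g}(u)=Q_g(wu).
\end{equation}

\begin{defi}
The metric $g$ is \emph{positive} if $Q_g(u)>0$ for every non-zero $u\in H^1(Y)$.
\end{defi}

By \eqref{eq:conf}, positivity depends only on the conformal class.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[i)] If $Y$ is connected, $R_g\ge0$, $H_g\ge0$, and these two functions are not both identically zero, then $g$ is positive. In particular, $g$ is positive if there is a smooth $w>0$ with $L_gw>0$ and $B_gw\ge0$.
\item[ii)] Let $Y_S$ be obtained by cutting $Y$ along a properly embedded two-sided surface $S$. If $g$ is positive on $Y_S$, then it is positive on $Y$.
\item[iii)] If $g$ is positive, there is $\eta>0$ such that every metric $g'$ with
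\[
\|g'-g\|_{C^0}+\|R_{g'}-R_g\|_{L^{3/2}(Y)}+\|H_{g'}-H_g\|_{L^2(\p Y)}<\eta
\]
is positive. One $\eta$ serves for a compact family of positive metrics.
\end{enumerate}
\end{lem}

\begin{proof}
Part i) follows from the definition and \eqref{eq:conf}. For ii), the two copies of $S$ have opposite mean curvatures, so $Q_g(u)$ has the same value on $Y$ and on $Y_S$ when $u\in H^1(Y)$.

For iii), the maps from $H^1(Y)$ to $L^2(Y)$ and $L^2(\p Y)$ are compact, so positivity implies $Q_g(u)\ge c\|u\|_{H^1}^2$ for some $c>0$. The maps from $H^1(Y)$ to $L^6(Y)$ and $L^4(\p Y)$ are bounded, so H\"older's inequality gives $|Q_{g'}(u)-Q_g(u)|\le C\eta\|u\|_{H^1}^2$. The same estimate shows that $c$ can be chosen locally uniformly in $g$.
\end{proof}

\begin{lem}\label{lem:back}
Let $Y$ be connected and without corners. Every positive metric on $Y$ is conformal to a metric in $\N$. If two metrics in $\N$ are joined by a path of positive metrics, then they are joined by a path in $\N$.
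\end{lem}

\begin{proof}
Let $\beta=0$ if $\N$ prescribes $H=0$, and $\beta=1$ otherwise. For positive $g$ the form $Q_g$ is coercive, so the problem
\[
L_gw=1\ \text{ in }Y,\qquad B_gw=\beta\ \text{ on }\p Y
\]
has a unique solution $w_g$, which is smooth and depends continuously on $g$. Testing with $w^-=\max(-w_g,0)$ gives $Q_g(w^-)\le0$, so $w_g\ge0$. The strong maximum principle and the Hopf lemma give $w_g>0$. By \eqref{eq:conf}, $g\mapsto w_g^4g$ is a continuous map from the positive metrics to $\N$. If $g$ is positive and already lies in $\N$, then $(1-s+sw_g)^4g\in\N$ for all $s\in[0,1]$, because $L_g$ and $B_g$ are linear. Both assertions follow.
\end{proof}

\begin{defi}
A \emph{positive manifold} is a compact, connected, orientable 3-manifold $Y$ without corners, together with a positive metric $g$ and a numbering $\Sigma_1,\dots,\Sigma_a$ of its boundary components, where $a\ge0$. We write $(Y,g)\sim(Y',g')$ if there is a diffeomorphism $\psi:Y\to Y'$, respecting the numberings, such that $g$ and $\psi^*g'$ are joined by a path of positive metrics.
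\end{defi}

Conformal metrics are equivalent. All members of a smooth one-parameter family of positive manifolds are also equivalent, since a bundle over an interval is trivial. Positivity is an open condition, so paths of positive metrics may be taken piecewise smooth.

\section{Holes and handles}\label{sec:ops}

Let $(Y,g)$ be a positive manifold. An orthonormal frame at an interior point determines normal coordinates $x$ on a ball. An orthonormal frame of $\p Y$ at a boundary point determines Fermi coordinates $x$ on a half-ball $\{x_3\ge0\}$. In both cases $g=\delta+O(|x|)$. Given finitely many distinct framed points and a small $r>0$, define
\[
g_r=g+\zeta(|x|/r)\,(\delta-g)
\]
in each of these charts, and $g_r=g$ elsewhere. Let $Y_\rho$ be $Y$ with the sets $\{|x|<\rho\}$ removed.

\begin{lem}\label{lem:puncture}
There is $r_0>0$ such that $g_r$ is positive on $Y$ for all $r\le r_0$. For each such $r$ there is $\rho_0\in(0,r/4)$ such that $g_r$ is positive on $Y_\rho$ for all $\rho\le\rho_0$. The constant $r_0$ is uniform over compact families of metrics and framed points, and $\rho_0$ is uniform over compact families of metrics, framed points and radii $r$.
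\end{lem}

\begin{proof}
The tensor $g_r-g$ is supported in $\{|x|<r\}$. It is $O(r)$, its first derivatives are $O(1)$, and its second derivatives are $O(1/r)$. Hence
\[
\|R_{g_r}-R_g\|_{L^{3/2}}=O(r),\qquad \|H_{g_r}-H_g\|_{L^2}=O(r),
\]
and Lemma \ref{lem:basic} iii) gives the first assertion.

Now fix $r$ and work with $g_r$, which is Euclidean on $\{|x|\le r/2\}$. As in Lemma \ref{lem:back}, let $w>0$ solve $Lw=1$, $Bw=1$. Let $f=\zeta(2|x|/r)/|x|$ in each chart, and $f=0$ elsewhere. Away from the chosen points, $Lf$ is bounded, because $1/|x|$ is harmonic. Also $Bf=0$ on $\p Y$, because $f$ is radial and supported where the boundary is flat. Thus, for a small $\e>0$, the function $u=w+\e f$ satisfies $Lu>0$, and $Bu=1$ on $\p Y$. The new faces $\{|x|=\rho\}$ of $Y_\rho$ have $H=-2/\rho$, so on them
\[
Bu=\frac{4\e}{\rho^2}-\frac{2\e}{\rho^2}+O\Big(\frac1\rho\Big)>0
\]
for all small $\rho$. Lemma \ref{lem:basic} i) gives the second assertion. All the estimates are uniform over compact families.
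\end{proof}

With $r\le r_0$ and $\rho\le\rho_0$ we define two operations.

\smallskip
\noindent\textbf{Drilling a hole.} Choose one interior point and set $\Hole(Y,g)=(Y_\rho,g_r)$. The new boundary sphere receives the number $a+1$.

\smallskip
\noindent\textbf{Attaching a handle.} Choose two distinct points of $\Sigma_i$, with frames whose charts $x,x'$ induce opposite orientations of $Y$. Multiply $g_r$ by a conformal factor so that it equals $|x|^{-2}\delta$ and $|x'|^{-2}\delta$ near the two hemispheres $\{|x|=\rho\}$ and $\{|x'|=\rho\}$. Near each of them the metric is then the product of a unit hemisphere and an interval. Identify the two hemispheres by $x=x'$. The result, $\Handle_i(Y,g)$, is smooth and orientable, and it is positive by Lemma \ref{lem:basic} ii). Topologically it is $Y$ with a 1-handle attached to $\Sigma_i$.

\begin{lem}\label{lem:welldef}
The equivalence classes of $\Hole(Y,g)$ and $\Handle_i(Y,g)$ depend only on the equivalence class of $(Y,g)$ and on $i$.
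\end{lem}

\begin{proof}
The conformal factor does not affect the class. Decreasing $\rho$ gives a family of positive manifolds. So does varying $r$ in a compact interval, once $\rho$ is small enough for the whole interval. Hence the class does not depend on $r$ or $\rho$. Along a path of positive metrics and framed points, Lemma \ref{lem:puncture} lets us keep $r$ and $\rho$ fixed, so the class is constant.

It remains to connect any two choices of framed points. For a hole, the frame plays no role and the interior of $Y$ is connected. For a handle, the space of pairs of distinct points of $\Sigma_i$ with oppositely oriented frames has two components. These are exchanged by applying the same reflection to both frames, which does not change the result. Finally, both constructions are natural under diffeomorphisms.
\end{proof}

\section{Cutting along spheres and disks}\label{sec:cut}

This section is devoted to the following converse to the constructions above.

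\begin{prop}\label{prop:undo}
Let $(Y,g)$ be a positive manifold with boundary components $\Sigma_1,\dots,\Sigma_a$, where $a\ge1$.
\begin{enumerate}
\item[i)] If $\Sigma_a$ is a sphere, then $(Y,g)\sim\Hole(Y',g')$ for some positive manifold $(Y',g')$.
\item[ii)] If $\Sigma_i$ has positive genus, then $(Y,g)\sim\Handle_i(Y',g')$ for some positive manifold $(Y',g')$.
\end{enumerate}
\end{prop}

\subsection{Finding a disk}
We use the following classical result. Existence and interior regularity are in \cite{Fed}, and regularity at the free boundary is due to Gr\"uter \cite{Gru}; compare the proof of \cite[Lemma 2.1]{FL}.

\begin{quote}
\emph{Let $(Y,g)$ be a compact oriented 3-manifold with $H_g>0$. Every non-zero class in $H_2(Y,\p Y;\Z)$ has an area-minimizing representative. It is a finite sum, with positive integer multiplicities, of disjoint smooth, connected, oriented, properly embedded, stable minimal surfaces, each of which is closed or meets $\p Y$ orthogonally.}
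\end{quote}

\begin{lem}\label{lem:disk}
Let $Y$ be compact and orientable, with $R_g>0$ and $H_g>0$, and let $\Sigma$ be a boundary component of positive genus. Then there is a properly embedded minimal disk that meets $\p Y$ orthogonally and whose boundary is a non-separating curve in $\Sigma$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the image of $\p:H_2(Y,\p Y;\Q)\to H_1(\p Y;\Q)$. By Poincar\'e--Lefschetz duality, $\Lambda=\Lambda^\perp$ for the intersection form. If every element of $\Lambda$ had zero component in $H_1(\Sigma;\Q)$, we would have $H_1(\Sigma;\Q)\subset\Lambda^\perp=\Lambda$, and hence $H_1(\Sigma;\Q)=0$. So there is an integral class whose boundary has a non-zero component in $H_1(\Sigma;\Q)$. Minimize area in this class. Some component $S$ of the minimizer has a boundary curve that is homologically non-trivial in $\Sigma$, hence non-separating.

Let $n$ be the unit normal of $S$, $K$ its Gauss curvature, and $\kappa$ the geodesic curvature of $\p S$ in $S$. Stability, tested with the constant function $1$, gives
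\[
\int_S\big(\Ric(n,n)+|\II_S|^2\big)+\int_{\p S}\II_{\p Y}(n,n)\le0 .
\]
The Gauss equation gives $\Ric(n,n)+|\II_S|^2=\frac12(R_g+|\II_S|^2)-K$, and orthogonality gives $\II_{\p Y}(n,n)=H_g-\kappa$. By the Gauss--Bonnet theorem,
\[
2\pi\chi(S)\ge\frac12\int_SR_g+\int_{\p S}H_g>0 .
\]
Since $\p S\ne\emptyset$, the surface $S$ is a disk.
\end{proof}

\subsection{Straightening the metric}
Let $S$ be either a spherical boundary component of $Y$, or a properly embedded disk that meets $\p Y$ orthogonally. Let $Y_S$ be $Y$ in the first case, and $Y$ cut along $S$ in the second.

\begin{lem}\label{lem:straight}
Suppose that $g$ is positive on $Y_S$. Then $g$ is joined, through metrics on $Y$ that are positive on $Y_S$, to a metric that near $S$ is a product $h+dt^2$, where $(S,h)$ is the unit sphere or the unit hemisphere.
\end{lem}

\begin{proof}
The value and the normal derivative of a conformal factor can be prescribed freely along $S$. By uniformization and \eqref{eq:conf}, we may therefore assume that $S$ is minimal and that its induced metric $h$ is that of the unit sphere or hemisphere.

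Extend the unit normal of $S$, taken inward for a sphere, to a vector field. For a disk, orthogonality lets us take this field tangent to $\p Y$. Its flow identifies a neighborhood of $S$ with $S\times[0,t_0)$ or $S\times(-t_0,t_0)$, and $g=h+dt^2$ at the points of $S$. For any metric $\hat g$ with this last property, the mean curvature of $S$ is $\pm\frac12h^{\alpha\beta}\p_t\hat g_{\alpha\beta}$, where Greek indices are tangent to $S$. Hence $k=h+dt^2-g$ satisfies
\begin{equation}\label{eq:k}
k=O(t),\qquad h^{\alpha\beta}k_{\alpha\beta}=O(t^2).
\end{equation}
For small $\e>0$ and $s\in[0,1]$, consider
\[
\hat g=g+s\,\zeta(t/\e)\,k .
\]
The surface $S$ is minimal for each of these metrics, and for $s=1$ the metric is the required product near $S$.

By \eqref{eq:k}, $\hat g-g=O(\e)$. All derivatives of $\hat g$ of order one or two are bounded independently of $\e$, except for $\p_t^2\hat g=O(1/\e)$. In particular $H_{\hat g}$ is bounded. In coordinates,
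\[
R_{\hat g}=\big(\hat g^{il}\hat g^{jm}-\hat g^{ij}\hat g^{lm}\big)\,\p_i\p_j\hat g_{lm}+\text{terms involving only $\hat g$ and $\p\hat g$}.
\]
Since $\hat g=h+dt^2+O(\e)$ on $\{|t|<\e\}$, it follows that in this region
\[
R_{\hat g}=-h^{\alpha\beta}\p_t^2\hat g_{\alpha\beta}+O(1)
=-s\,\p_t^2\big(\zeta(t/\e)\,h^{\alpha\beta}k_{\alpha\beta}\big)+O(1)=O(1),
\]
where the last step uses the second estimate in \eqref{eq:k}.

Thus $R_{\hat g}-R_g$ is bounded and supported in a set of volume $O(\e)$. Likewise $H_{\hat g}-H_g$ is bounded, vanishes on $S$, and is supported in a subset of $\p Y_S$ of area $O(\e)$. By Lemma \ref{lem:basic} iii), if $\e$ is small then $\hat g$ is positive on $Y_S$ for all $s\in[0,1]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:undo}}
By Lemma \ref{lem:back} we may assume that $R_g>0$ and $H_g>0$. In case i), let $S=\Sigma_a$. In case ii), let $S$ be the disk given by Lemma \ref{lem:disk} for $\Sigma_i$. In both cases $Y_S$ is connected, and it has $R>0$ and $H\ge0$, so $g$ is positive on $Y_S$. By Lemma \ref{lem:straight} and Lemma \ref{lem:basic} ii), we may replace $g$ by an equivalent metric that is positive on $Y_S$ and equals $h+dt^2$ near $S$.

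\smallskip
\noindent\emph{Closing the cut.} Identify $S$ with the unit sphere in $\R^3$, or with its upper half. The map
\[
(\theta,t)\mapsto x=e^{|t|}\theta
\]
sends a collar of each copy of $S$ in $Y_S$ conformally onto a Euclidean shell or half-shell $\{1\le|x|<1+\tau\}$. Change the metric on $Y_S$ conformally so that it is Euclidean near each copy of $S$, and glue in the unit ball in case i), or two unit half-balls in case ii). This gives a smooth, connected, orientable Riemannian manifold $(Y',g')$ without corners. The added pieces have $R=0$ and $H\ge0$, with $H=2$ on their curved faces. So $g'$ is positive by Lemma \ref{lem:basic} i) and ii). The boundary components of $Y'$ inherit their numbering from $Y$.

\smallskip
\noindent\emph{Undoing it.} In case i), drill a hole at the center of the ball. In case ii), the centers of the two half-balls lie on the same boundary component of $Y'$, because $\p S$ does not separate $\Sigma_i$. Their charts $e^{t}\theta$ and $e^{-t}\theta$ induce opposite orientations, so we may use them to attach a handle.

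In both cases $g'$ is Euclidean on $\{|x|\le1\}$, so $g'_r=g'$ for $r<1$. What remains of each added piece is $\{\rho\le|x|\le1\}$, which is conformal to $S\times[\log\rho,0]$. Therefore $\Hole(Y',g')$, respectively $\Handle_i(Y',g')$, is conformal to $(Y,g)$ with a cylinder $(S\times[0,\ell],\,h+dt^2)$ inserted along $S$, for some $\ell>0$.

This cylinder has $R=2$ and $H=0$. By Lemma \ref{lem:basic} i) and ii), inserting it gives a positive manifold for every $\ell\ge0$. These manifolds form a smooth family: they are isometric to $Y$ with $dt^2$ replaced by $(1+\ell\varphi(t))^2dt^2$, where $\varphi\ge0$ is a bump function of integral $1$ supported in the product region. At $\ell=0$ we recover $(Y,g)$. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{prop}\label{prop:model}
Let $(Y,g)$ be a positive manifold whose boundary components have genera $\gamma_1,\dots,\gamma_a$. Then there is a closed, connected, orientable manifold $(N,g_N)$ of positive scalar curvature such that
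\begin{equation}\label{eq:model}
(Y,g)\sim\Handle_a^{\gamma_a}\cdots\Handle_1^{\gamma_1}\Hole^a(N,g_N),
\end{equation}
where exponents denote iteration. In particular, $Y$ is diffeomorphic to $N\#P_{\gamma_1}\#\cdots\#P_{\gamma_a}$.
\end{prop}

\begin{proof}
We argue by induction on $a+\gamma_1+\dots+\gamma_a$. If $a=0$, apply Lemma \ref{lem:back}. If $a>0$ and all genera vanish, apply Proposition \ref{prop:undo} i). Otherwise apply Proposition \ref{prop:undo} ii) to the largest $i$ with $\gamma_i>0$. In either case the sum drops by one on passing to $Y'$, and Lemma \ref{lem:welldef} gives \eqref{eq:model}.

For the last assertion, drilling a hole is a connected sum with a 3-ball, and attaching $\gamma$ handles to the boundary of that ball turns it into $P_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A metric in $\M$ is positive, so Proposition \ref{prop:model} and Theorem \ref{thm:closed} i) show that $X$ has the stated form. Conversely, if $X$ has this form, then the sum $N$ of its closed summands carries a metric $g_N$ of positive scalar curvature. The right-hand side of \eqref{eq:model} is then a positive metric on $X$, and it is conformal to a metric in $\M$ by Lemma \ref{lem:back}.
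\end{proof}

For Theorem \ref{thm:B} we recall two facts from topology. First, a compact, connected, oriented 3-manifold with no boundary spheres is a connected sum of prime manifolds, which are unique up to order and orientation-preserving diffeomorphism (\cite[Theorem 1.2.1]{AFW}, \cite[Chapter 3]{Hem}). Second, every orientation-preserving diffeomorphism of $D^3$ is isotopic to the identity (Cerf \cite{Cerf}).

\begin{prop}\label{prop:unique}
Any two positive metrics on $X$ are equivalent. Any two positive metrics on $D^3$ are joined by a path of positive metrics.
\end{prop}

\begin{proof}
Fix an orientation of $X$ and a numbering of its boundary components. Apply Proposition \ref{prop:model} to two positive metrics $g_0,g_1$, obtaining closed manifolds $(N_0,g_{N_0})$ and $(N_1,g_{N_1})$. Let $\hat X$ be $X$ with its boundary spheres filled by balls. Handlebodies of positive genus are prime, so for $j=0,1$ the prime summands of $N_j$ are exactly the closed prime summands of $\hat X$. Hence $N_0$ and $N_1$ are diffeomorphic, and Theorem \ref{thm:closed} ii) gives $(N_0,g_{N_0})\sim(N_1,g_{N_1})$. The same operations are applied to both in \eqref{eq:model}, so $(X,g_0)\sim(X,g_1)$ by Lemma \ref{lem:welldef}.

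On $D^3$ the Euclidean metric is positive, so every positive metric is joined to $\psi^*\delta$ for some diffeomorphism $\psi$. Reflections preserve $\delta$, so we may assume that $\psi$ preserves orientation. An isotopy from $\psi$ to the identity then joins $\psi^*\delta$ to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $g_0,g_1\in\M$. By Proposition \ref{prop:unique} there is $\psi\in\D$ such that $g_0$ and $\psi^*g_1$ are joined by a path of positive metrics, and for $X=D^3$ we may take $\psi$ to be the identity. By Lemma \ref{lem:back} they are joined by a path in $\M$.
\end{proof}

\section{Minimal boundary and weak inequalities}\label{sec:other}

The same argument handles all six spaces $\N$. The only new case is that of flat metrics.

\begin{thm}
If $\N$ is non-empty, then $\N/\D$ is path-connected, and for $X=D^3$ so is $\N$. Moreover, either $X$ is as in Theorem \ref{thm:A}, or $X$ is the orientable interval bundle over the torus or over the Klein bottle and $\N$ consists of flat metrics with totally geodesic boundary.
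\end{thm}

\begin{proof}
Let $g\in\N$ be a metric that is not positive. Then $R_g=0$ and $H_g=0$ by Lemma \ref{lem:basic} i), so the conditions defining $\N$ are not strict. For a symmetric tensor $k$, put $g_s=g+sk$, and let $\lambda(s)$ be the lowest eigenvalue of $L_{g_s}$ under the condition $B_{g_s}=0$. It is simple, so it depends smoothly on $s$, as does a positive eigenfunction $u_s$ with $u_0=1$. We have $\lambda(0)=0$, and the standard first variation formula for $\int R+2\int H$ (see \cite[Section 2]{BC}) gives
\[
\Vol(X,g)\,\lambda'(0)=\frac{d}{ds}\Big|_{s=0}Q_{g_s}(1)=-\int_X\langle\Ric,k\rangle-\int_{\p X}\langle\II_{\p X},k\rangle .
\]
Unless $g$ is flat with totally geodesic boundary, some $k$ makes $\lambda'(0)>0$. Then $u_s^4g_s$ has $R>0$ and $H=0$ for small $s>0$, so $g$ is joined in $\N$ to a positive metric.

Suppose first that $\N$ contains no flat metric with totally geodesic boundary. Then every metric in $\N$ is joined in $\N$ to a positive one. The claims follow from Lemma \ref{lem:back}, Theorem \ref{thm:A} and Proposition \ref{prop:unique}.

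Suppose instead that $\N$ contains such a metric. The double of $X$ is then a closed flat manifold. In its universal cover $\R^3$, the boundary $\p X$ lifts to disjoint, hence parallel, planes, so $X$ is covered by a slab. The deck group preserves the middle plane of the slab. Thus $X$ is the orientable interval bundle over a flat torus or Klein bottle $F$, and its metric is determined by that of $F$ and the width. The boundary of $X$ consists of incompressible tori, so $X$ has no positive metric, by Lemmas \ref{lem:back} and \ref{lem:disk}. By the first paragraph, every metric in $\N$ is therefore of this flat type. The moduli space of flat metrics on $F$ is path-connected, and hence so is $\N/\D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. Akutagawa and B. Botvinnik, \emph{The relative Yamabe invariant}, Comm. Anal. Geom. 10 (2002), 935--969.

\bibitem{Amb} L. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. 25 (2015), 1001--1017.

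\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{BK} R. Bamler and B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, arXiv:2012.09127.

\bibitem{BC} E. Barbosa and F. Conrado, \emph{Topological obstructions to nonnegative scalar curvature and mean convex boundary}, arXiv:1811.08519.

\bibitem{CL1} A. Carlotto and C. Li, \emph{Constrained deformations of positive scalar curvature metrics}, arXiv:1903.11772.

\bibitem{CL2} A. Carlotto and C. Li, \emph{Constrained deformations of positive scalar curvature metrics, II}, arXiv:2107.11161.

\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

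\bibitem{CFP} J. Chen, A. Fraser and C. Pang, \emph{Minimal immersions of compact bordered Riemann surfaces with free boundary}, Trans. Amer. Math. Soc. 367 (2015), 2487--2507.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FL} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014), 183--200.

\bibitem{FK} G. Frenck and D. Kazaras, \emph{The space of psc metrics with Yamabe positive boundary}, arXiv:2612.13443.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{Gru} M. Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. 58 (1987), 295--343.

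\bibitem{Hem} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Kob} O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987), 253--265.

\bibitem{Mar} F. C. Marques, \emph{Deforming three-manifolds with positive scalar curvature}, Ann. of Math. 176 (2012), 815--863.

\bibitem{Per} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{SY1} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{SY2} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{Sch} F. Schwartz, \emph{Monotonicity of the Yamabe invariant under connect sum over the boundary}, Ann. Global Anal. Geom. 35 (2009), 115--131.

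\end{thebibliography}

\end{document}
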